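\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bk}{\mathbf k}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\begin{document}

\title[Generalized bigraded Toda hierarchy]{Generalized Bigraded Toda Hierarchy:\\ One Bilinear Equation and All Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized bigraded Toda hierarchy $L_1^M=L_2^N+\sum_{j\in\Z}\sum_{i=1}^m q_n^{(i)}\La^jr_{n+1}^{(i)}$ is known to be equivalent to $2m+1$ bilinear equations. We prove that the first equation alone implies the whole hierarchy if and only if $M+N+m\le3$. The equation with opposite exponents does so if and only if $m\le3$, however large $M$ and $N$ are. In all cases the first equation and the Toda bilinear identity are enough. We then solve these equations. The formal solutions of the full system with $\tau_0(0)=1$ are in explicit bijection with triples of arbitrary matrix series. All solutions of the first equation with $\tau_0(0)=1$ arise from them by applying a finite-dimensional exterior form. The fermionic results hold for any number of components.
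\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fermionic constrained KP hierarchy and its bosonization}
In Sato theory, one quadratic equation on the fermionic Fock space produces the KP, Toda and multi-component KP hierarchies \cite{Sato,JM,KL}. Their reductions can be treated in the same way. Fix $s\ge1$, and let $\psi_j^{\pm(a)}$ ($j\in\Z+1/2$, $1\le a\le s$) be charged free fermions:
\[
\{\psi^{+(a)}_j,\psi^{-(b)}_l\}=\delta_{ab}\delta_{j+l,0},\qquad
\{\psi^{\pm(a)}_j,\psi^{\pm(b)}_l\}=0,\qquad
\psi_j^{\pm(a)}|0\rangle=0\quad(j>0).
\]
Let $\F$ be the completed Fock space. It consists of all formal linear combinations of the monomials in creation operators applied to $|0\rangle$. Its part of charge $l$ is $\F_l$, where $\psi^{\pm(a)}_j$ has charge $\pm1$. Put $\psi^{\pm(a)}(z)=\sum_j\psi_j^{\pm(a)}z^{-j-1/2}$. For $\bk=(k_1,\dots,k_s)\in\Z^s$, put
\[
\Omega_\bk=\sum_{a=1}^s\Res_z z^{k_a}\psi^{+(a)}(z)\otimes\psi^{-(a)}(z),\qquad k=k_1+\dots+k_s,
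\]
where $\Res_z$ is the coefficient of $z^{-1}$. The fermionic KP hierarchy for $0\ne\tau\in\F_0$ is
\begin{equation}\label{KP}
\Omega_0(\tau\otimes\tau)=0.
\end{equation}
The constrained hierarchy has further unknowns $\tau_\pm^{(i)}\in\F_{\pm1}$, $1\le i\le m$, and the $2m+1$ equations
\begin{gather}
\Omega_\bk(\tau\otimes\tau)=\sum_{i=1}^m\tau_+^{(i)}\otimes\tau_-^{(i)},\label{main}\\
\Omega_0(\tau\otimes\tau_+^{(i)})=\tau_+^{(i)}\otimes\tau,\qquad
\Omega_0(\tau_-^{(i)}\otimes\tau)=\tau\otimes\tau_-^{(i)}.\label{aux}
\end{gather}
For $s=1$ this is the bilinear form of the constrained KP hierarchy \cite{CZ}. If the $\tau_+^{(i)}$ or the $\tau_-^{(i)}$ are linearly dependent, then \eqref{main} can be rewritten with a smaller $m$. If both families are independent, then $m$ is the \emph{rank} of the tensor $\Omega_\bk(\tau\otimes\tau)$. So \eqref{main} is a rank condition on $\tau$.

Now take $s=2$ and $\bk=(M,N)$. Write $\bt=(t^{(1)},t^{(2)})$ and $\xi(t,z)=\sum_{p\ge1}t_pz^p$. Let $[z]_a$ be the shift of $t^{(a)}$ by $(z,z^2/2,\dots)$. The two-component bosonization is defined by $\sigma(|0\rangle)=1$ and
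\[
\sigma\psi^{\pm(a)}(z)\sigma^{-1}=Q_a^{\pm1}z^{\pm Q_a\partial_{Q_a}}e^{\pm\xi(t^{(a)},z)}
\exp\Big(\mp\sum_{p\ge1}\frac{z^{-p}}p\partial_{t_p^{(a)}}\Big),\qquad Q_1Q_2=-Q_2Q_1.
\]
It identifies $\eta\in\F_l$ with a sequence $\eta_n\in\C[[\bt]]$, $n\in\Z$, through
\[
\sigma(\eta)=\sum_n(-1)^{n(n-1)/2}Q_1^{n+l}Q_2^{-n}\eta_n.
\]
As computed in \cite[Section 2]{LYWC}, the tensor $\Omega_{(M,N)}(\tau\otimes\tau)$ becomes the kernel
\begin{align*}
K_{M,N}(n,\bt;n',\bt')={}&\Res_z z^{M+n-n'}\tau_n(\bt-[z^{-1}]_1)\tau_{n'}(\bt'+[z^{-1}]_1)e^{\xi(t^{(1)}-t'^{(1)},z)}\\
&-\Res_z z^{N-n+n'-2}\tau_{n+1}(\bt-[z^{-1}]_2)\tau_{n'-1}(\bt'+[z^{-1}]_2)e^{\xi(t^{(2)}-t'^{(2)},z)}.
\end{align*}
Thus \eqref{KP} is the Toda bilinear identity $K_{0,0}=0$, and \eqref{main} reads
\[
K_{M,N}(n,\bt;n',\bt')=\sum_{i=1}^m\tau^{(i)}_{+,n}(\bt)\,\tau^{(i)}_{-,n'}(\bt').
\]
The rank of $K_{M,N}$ is the rank of its matrix of Taylor coefficients.

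\subsection{Generalized bigraded Toda hierarchy}
Call $\tau$ \emph{regular} if $\tau_n(0)\ne0$ for all $n$. A regular solution of $K_{0,0}=0$ defines operators $L_1=\La+\cdots$ and $L_2=b(n)\La^{-1}+\cdots$, where $\La$ is the shift $n\mapsto n+1$. They satisfy \cite{UT,Tak}
\begin{equation}\label{lax}
\partial_{t_p^{(a)}}L_c=[\mathcal B_p^{(a)},L_c],\qquad
\mathcal B_p^{(1)}=(L_1^p)_{\ge0},\quad \mathcal B_p^{(2)}=(L_2^p)_{<0},\qquad a,c=1,2.
\end{equation}
Eigenfunctions $q$ and adjoint eigenfunctions $r$ are the solutions of
\begin{equation}\label{lin}
\partial_{t_p^{(a)}}q_n=\mathcal B_p^{(a)}(q_n),\qquad
\partial_{t_p^{(a)}}r_{n+1}=-\mathcal B_p^{(a)*}(r_{n+1}),
\end{equation}
where $(\sum a_j\La^j)^*=\sum\La^{-j}a_j$. The generalized bigraded Toda hierarchy (GBTH) of Liu, Yan, Wang and Cheng \cite{LYWC} consists of \eqref{lax}, \eqref{lin} and
\begin{equation}\label{con}
L_1^M=L_2^N+\sum_{j\in\Z}\sum_{i=1}^mq_n^{(i)}\La^jr_{n+1}^{(i)}.
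\end{equation}
Their main result is that, for $M,N\ge1$, this Lax structure is equivalent to \eqref{main}--\eqref{aux}. They leave the solutions as an open question.

We say that a regular $\tau$ has \emph{type} $(M,N,m)$ if $K_{0,0}=0$ and \eqref{con} holds with linearly independent eigenfunctions $q^{(i)}$ and linearly independent adjoint eigenfunctions $r^{(i)}$. We prove the following for regular $\tau$ and $M,N\ge1$.
\begin{itemize}
\item $\tau$ has type $(M,N,m)$ if and only if $K_{0,0}=0$ and $\rk K_{M,N}=m$. The $2m$ equations \eqref{aux} then hold automatically.
\item The single condition $\rk K_{M,N}=m$ characterizes type $(M,N,m)$ exactly when $M+N+m\le3$.
\item The single condition $\rk K_{-M,-N}=M+N+m$ characterizes it exactly when $m\le3$. This gives one equation for every bigraded Toda hierarchy and for every GBTH with $m=1,2,3$.
\end{itemize}
Theorems \ref{thm:equiv} and \ref{thm:sharp} state these results and also allow negative $M,N$. Theorems \ref{thm:sol} and \ref{thm:all} give all solutions with $\tau_0(0)=1$, first of \eqref{KP}--\eqref{aux} and then of \eqref{main} alone.

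The closest earlier work is the following. Van de Leur \cite{vdL} and Helminck and van de Leur \cite{HL} showed that a KP solution is constrained exactly when its plane $W$ has a subspace $W'$ of codimension $m$ with $z^kW'\subset W$. The first statement above is the Toda counterpart of their theorem. Rank conditions on Toda moment matrices appear in \cite{LY}. Fan, Cheng and Wang \cite{FCW} recently proved a bilinear--Lax equivalence for the constrained multi-component KP hierarchy and constructed families of solutions. They use all three types of equations \eqref{main}--\eqref{aux}. Carlet, van de Leur and Shadrin \cite{CLS} derive multigraded Toda and constrained KP Lax operators from reduced multi-component KP equations. In these works the KP or Toda identity is assumed or is supplied by further equations. To our knowledge, neither the threshold for \eqref{main} alone nor the description of its solutions has been given before, even for $s=1$.

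Our method is to attach two subspaces to an arbitrary $\tau$ and to bound the gap between them. For KP tau functions the two coincide and give the annihilator space used in \cite{KL98}. Our formula for solutions extends the one that Balogh and Yang \cite{BY} found for KdV. The size $k+m$ of its matrices reflects the known link between constrained KP and KP with $m$ additional components, discussed in \cite{CLS}.

Section 2 obtains the Lax structure from one bilinear equation. Section 3 proves the converse and shows that the bounds cannot be raised. Section 4 constructs the solutions, and Section 5 concludes. A lemma on Clifford modules is proved in Appendix \ref{app}.

\section{From one bilinear equation to Lax structure}
We first work with arbitrary $s$ and $\bk\in\Z^s$. Let
\[
H=\C((z^{-1}))^s=H_+\oplus H_-,\qquad H_+=\C[z]^s,\qquad H_-=z^{-1}\C[[z^{-1}]]^s.
\]
For $v,w\in H$ put
\[
(v,w)=\Res_z\sum_av_aw_a,\qquad \psi^\pm[v]=\sum_a\Res_zv_a(z)\psi^{\pm(a)}(z).
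\]
These operators act on $\F$, and $\{\psi^+[v],\psi^-[w]\}=(v,w)$. Let $\F^*$ be the span of the coefficient functionals on $\F$. Every $\phi\in\F^*$ satisfies $\langle\phi|\psi^\pm[z^{-p}H_-]=0$ for large $p$. For the vacuum functional $\langle0|$ one may take $p=0$. Let $\la$ be the operator $\mathrm{diag}(z^{k_1},\dots,z^{k_s})$ on $H$.

The Sato Grassmannian $\Gr$ consists of the subspaces $W\subset H$ for which $W\cap H_-$ and $H/(W+H_-)$ are finite-dimensional. The first dimension minus the second is $\ind W$. We use the following standard facts. If $W\in\Gr$, then $W^\perp$, $\la W$ and all subspaces commensurable with $W$ lie in $\Gr$. Moreover,
\begin{equation}\label{index}
W^{\perp\perp}=W,\qquad\ind\la W=\ind W-k,\qquad \dim W'/W=\ind W'-\ind W
\end{equation}
whenever $W\subset W'\in\Gr$. For $A\subset B$ in $\Gr$, define
\[
\F(A,B)=\{\eta\in\F:\ \psi^+[A]\eta=0,\ \psi^-[B^\perp]\eta=0\}.
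\]
The next lemma is classical in substance. Its proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:cliff}
The space $\F(A,A)$ is a line $\C\tau_A$, and $\tau_A$ has definite charge. The map
\[
\textstyle\bigwedge(B/A)\to\F(A,B),\qquad v_1\wedge\dots\wedge v_d\mapsto\psi^+[v_1]\cdots\psi^+[v_d]\tau_A,
\]
is an isomorphism, and $\F(A,B)$ is irreducible under $\psi^+[B]$ and $\psi^-[A^\perp]$. A nonzero $v_1\wedge\dots\wedge v_d$ is sent to a multiple of $\tau_W$, where $W=A+\sum\C v_i$.
\end{lemma}

Let $\tau\in\F$ be any nonzero vector. We impose no equation on it yet. For $\phi\in\F^*$ put $w_\phi=\big(\langle\phi|\psi^{-(a)}(z)|\tau\rangle\big)_{a=1}^s\in H$, and define
\[
A_\tau=\{v\in H:\psi^+[v]\tau=0\},\qquad B_\tau=\{w_\phi:\phi\in\F^*\}.
\]
The definitions give
\begin{equation}\label{contract}
(v,w_\phi)=\langle\phi|\psi^-[v]|\tau\rangle,\qquad
(1\otimes\langle\phi|)\,\Omega_\bk(\tau\otimes\tau)=\psi^+[\la w_\phi]\tau.
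\end{equation}
Hence $B_\tau^\perp=\{v:\psi^-[v]\tau=0\}$ and
\begin{equation}\label{rank}
\rk\Omega_\bk(\tau\otimes\tau)=\dim(\la B_\tau+A_\tau)/A_\tau.
\end{equation}
If $0\ne\eta\in\F(A,B)$, then $A\subset A_\eta$ and $B_\eta\subset B^{\perp\perp}=B$. Therefore
\begin{equation}\label{upper}
\rk\Omega_\bk(\eta\otimes\eta)\le\dim(\la B+A)/A,\qquad\eta\in\F(A,B).
\end{equation}

\begin{lemma}\label{lem:gap}
Suppose that $\tau\neq0$ and that $\Omega_\bk(\tau\otimes\tau)$ has finite rank $m$. Then $A_\tau\subset B_\tau$, both spaces lie in $\Gr$, $\tau\in\F(A_\tau,B_\tau)$, and
\[
\dim B_\tau/A_\tau\le k+m.
\]
If also $\langle0|\tau\rangle\ne0$, then $B_\tau+H_-=H$ and $\psi^\pm[c]\tau\ne0$ for $0\ne c\in H_-$.
\end{lemma}

\begin{proof}
Write $A=A_\tau$ and $B=B_\tau$. Choose $\phi$ with $\langle\phi|\tau\rangle=1$, and $p\ge0$ with $\langle\phi|\psi^\pm[z^{-p}H_-]=0$. For $u\in H$ and $c\in z^{-p}H_-$,
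\[
\langle\phi|\psi^-[u]\psi^+[c]|\tau\rangle=(u,c)=\langle\phi|\psi^+[u]\psi^-[c]|\tau\rangle.
\]
So $\psi^\pm[c]\tau\ne0$ when $c\ne0$, and in particular $A\cap z^{-p}H_-=0$. With $\langle\phi'|=\langle\phi|\psi^+[u]$, the second equality says that $w_{\phi'}-u\in(z^{-p}H_-)^\perp=z^pH_-$. Hence $B+z^pH_-=H$. The case $p=0$ is the last assertion.

Put $X=\la B+A$. By \eqref{rank}, $\dim X/A=m$, so $X\cap H_-$ is finite-dimensional. The space $\la B+H_-$ has finite codimension, because $\la H_-$ is commensurable with $H_-$. Since $\la B\subset X$, both $\la B$ and $X$ lie in $\Gr$. Hence so do $B$ and $A$.

For $v\in A$ and $w\in B^\perp$ we have $(v,w)\tau=\{\psi^+[v],\psi^-[w]\}\tau=0$. Thus $A\subset B^{\perp\perp}=B$, and $\tau\in\F(A,B)$. Finally, by \eqref{index},
\[
\ind B-k=\ind\la B\le\ind X=\ind A+m.\qedhere
\]
\end{proof}

Taking $\bk=0$ in \eqref{upper} and Lemma \ref{lem:gap} recovers Sato's theorem: the nonzero solutions of \eqref{KP} are the vectors $\tau_W$, and $A_{\tau_W}=B_{\tau_W}=W$. If $\tau_W\in\F(A,B)$, then $A\subset W\subset B$. So \emph{an element of $\F(A,B)$ solves \eqref{KP} exactly when its exterior form is decomposable}.

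\begin{proposition}\label{prop:ferm}
Let $0\ne\tau\in\F_0$ satisfy \eqref{main}, with both families linearly independent.
\begin{enumerate}
\item[(i)] If $k+m\le3$, then $\tau$ satisfies \eqref{KP}.
\item[(ii)] If $\tau$ satisfies \eqref{KP}, then \eqref{aux} holds and $\rk\Omega_{-\bk}(\tau\otimes\tau)=k+m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemmas \ref{lem:cliff} and \ref{lem:gap}, $\tau$ corresponds to an exterior form on a space of dimension at most $3$. The form is homogeneous because $\tau$ has definite charge. In dimension at most $3$, every homogeneous form is decomposable.

(ii) Choose $\phi\in\F^*$ with $\langle\phi|\tau_-^{(j)}\rangle=\delta_{ij}$. Then \eqref{main} and \eqref{contract} give $\tau_+^{(i)}=\psi^+[u]\tau$ for some $u\in H$. Contracting the first factor instead gives $\tau_-^{(i)}=\psi^-[v]\tau$ for some $v\in H$. Applying
\begin{equation}\label{anti}
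\{\Omega_0,1\otimes\psi^+[u]\}=\psi^+[u]\otimes1,\qquad
\{\Omega_0,\psi^-[v]\otimes1\}=1\otimes\psi^-[v]
\end{equation}
to $\tau\otimes\tau$ yields \eqref{aux}. Write $\tau=\tau_W$. By \eqref{rank} and \eqref{index},
\[
\rk\Omega_{-\bk}(\tau\otimes\tau)=\dim(W+\la W)/\la W=\dim(W+\la W)/W+k=m+k.\qedhere
\]
\end{proof}

We now return to $s=2$. For regular $\tau$, define $S_1=1+O(\La^{-1})$, $S_2=\tau_{n+1}/\tau_n+O(\La)$ and the wave functions by
\begin{align*}
\Psi_1(n,\bt,z)&=\frac{\tau_n(\bt-[z^{-1}]_1)}{\tau_n(\bt)}z^ne^{\xi(t^{(1)},z)}=S_1(z^n)e^{\xi(t^{(1)},z)},\\
\Psi_2(n,\bt,z)&=\frac{\tau_{n+1}(\bt-[z]_2)}{\tau_n(\bt)}z^ne^{\xi(t^{(2)},z^{-1})}=S_2(z^n)e^{\xi(t^{(2)},z^{-1})},\\
\Psi_1^*(n,\bt,z)&=\frac{\tau_n(\bt+[z^{-1}]_1)}{\tau_n(\bt)}z^{1-n}e^{-\xi(t^{(1)},z)},\\
\Psi_2^*(n,\bt,z)&=\frac{\tau_{n-1}(\bt+[z]_2)}{\tau_n(\bt)}z^{1-n}e^{-\xi(t^{(2)},z^{-1})}.
\end{align*}
We use two facts about the Toda hierarchy \cite{UT,Tak}.
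\begin{itemize}
\item[(T1)] If $K_{0,0}=0$, then $L_1=S_1\La S_1^{-1}$ and $L_2=S_2\La^{-1}S_2^{-1}$ solve \eqref{lax}. The $\Psi_a$ are eigenfunctions and the $\Psi_a^*$ are adjoint eigenfunctions. Apart from its exponential factor, $\Psi_a^*(n+1,\bt,z)$ equals $(S_a^{-1})^*(z^{-n})$.
\item[(T2)] Every solution of \eqref{lax} over $\C[[\bt]]$, with all $b(n)$ invertible, comes in this way from a regular $\tau$.
\end{itemize}
We identify $\sum_jx_j(n)\La^j$ with the $\Z\times\Z$ matrix whose $(n,n+j)$ entry is $x_j(n)$.

\begin{lemma}\label{lem:G}
Let $\tau$ be regular with $K_{0,0}=0$, and put $G=K_{M,N}/(\tau_n(\bt)\tau_{n'}(\bt'))$. Then $G$ is an eigenfunction in $(n,\bt)$ and an adjoint eigenfunction in $(n',\bt')$. Moreover,
\begin{equation}\label{diag}
G(n,\bt;n'+1,\bt)=(L_1^M-L_2^N)_{n,n'}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $z$ by $z^{-1}$ in the second residue of $K_{M,N}$ gives
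\[
G=\Res_z z^{M-1}\Psi_1(n,\bt,z)\Psi_1^*(n',\bt',z)-\Res_z z^{-N-1}\Psi_2(n,\bt,z)\Psi_2^*(n',\bt',z).
\]
The first claim follows from (T1), since each $\mathcal B_p^{(a)}$ has finitely many terms. At $\bt'=\bt$ the exponentials cancel. With $n'+1$ in place of $n'$, the first residue is the constant term in $z$ of
\[
\Big(\sum_l(S_1\La^M)_{n,l}z^l\Big)\Big(\sum_l(S_1^{-1})_{l,n'}z^{-l}\Big),
\]
which is $(L_1^M)_{n,n'}$. In the same way, the second residue is $(S_2\La^{-N}S_2^{-1})_{n,n'}$.
\end{proof}

\begin{theorem}\label{thm:lax}
Let $M,N\in\Z$. Let a regular $\tau$ satisfy \eqref{main}, with both families linearly independent. Assume that $M+N+m\le3$ or that $K_{0,0}=0$. Then \eqref{KP} and \eqref{aux} hold, and
\[
L_1,\quad L_2,\quad q_n^{(i)}=\tau^{(i)}_{+,n}/\tau_n,\quad r_n^{(i)}=\tau^{(i)}_{-,n}/\tau_n
\]
solve the GBTH \eqref{lax}--\eqref{con}.
\end{theorem}

\begin{proof}
Proposition \ref{prop:ferm} gives \eqref{KP} and \eqref{aux}, and (T1) gives \eqref{lax}. Equation \eqref{main} says that $G=\sum_iq_n^{(i)}(\bt)r_{n'}^{(i)}(\bt')$. By Lemma \ref{lem:G},
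\[
\sum_i\big(\partial_{t_p^{(a)}}q_n^{(i)}-\mathcal B_p^{(a)}(q_n^{(i)})\big)(\bt)\;r_{n'}^{(i)}(\bt')=0.
\]
The $r^{(i)}$ are independent, so each $q^{(i)}$ is an eigenfunction. Exchanging the roles shows that each $r^{(i)}$ is an adjoint eigenfunction. Finally, \eqref{diag} gives $(L_1^M-L_2^N)_{n,n'}=\sum_iq_n^{(i)}r_{n'+1}^{(i)}$, which is \eqref{con}.
\end{proof}

\section{From Lax structure to bilinear equations}
For the converse, the constraint is needed only at $\bt=0$.

\begin{theorem}\label{thm:equiv}
Let $M,N\in\Z$ and $m\ge0$. For regular $\tau$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\tau$ has type $(M,N,m)$.
\item[(b)] $K_{0,0}=0$ and $\rk K_{M,N}=m$.
\item[(c)] $K_{0,0}=0$ and the constant matrix $(L_1^M-L_2^N)|_{\bt=0}$ has rank $m$.
\end{enumerate}
In case {\rm(a)}, the functions $\tau^{(i)}_{+,n}=q_n^{(i)}\tau_n$ and $\tau^{(i)}_{-,n}=r_n^{(i)}\tau_n$ satisfy \eqref{main} and \eqref{aux}. If $M+N+m\le3$, the three conditions are also equivalent to
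\begin{enumerate}
\item[(d)] $\rk K_{M,N}=m$.
\end{enumerate}
If $m\le3$, they are also equivalent to
\begin{enumerate}
\item[(e)] $\rk K_{-M,-N}=M+N+m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Iterating \eqref{lin} expresses each Taylor coefficient of an eigenfunction $q$ as a finite linear combination of the values $q_l(0)$, with coefficients that do not depend on $q$. The same holds for adjoint eigenfunctions. In particular, both are determined by their values at $\bt=0$.

(a)$\Rightarrow$(c). By this observation, the sequences $q^{(i)}_n(0)$ are independent, and so are the $r_n^{(i)}(0)$. Hence the matrix $\sum_iq_n^{(i)}(0)r_{n'+1}^{(i)}(0)$ has rank $m$.

(c)$\Rightarrow$(b). Apply the observation to both groups of variables of $G$. The matrix of Taylor coefficients of $G$ then has the same rank as its submatrix $G(n,0;n',0)$. By \eqref{diag} this rank is $m$. Multiplication by the invertible series $\tau_n(\bt)\tau_{n'}(\bt')$ preserves rank.

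(b)$\Rightarrow$(a) is Theorem \ref{thm:lax}.

In case (a), the difference $G-\sum_iq^{(i)}_n(\bt)r_{n'}^{(i)}(\bt')$ solves \eqref{lin} in both groups of variables and vanishes at $\bt=\bt'=0$. So it is zero, which is \eqref{main}. Proposition \ref{prop:ferm}(ii) then gives \eqref{aux}.

Condition (b) contains (d), and it implies (e) by Proposition \ref{prop:ferm}(ii). If $M+N+m\le3$, then (d) implies (b) by Proposition \ref{prop:ferm}(i). If $m\le3$ and (e) holds, apply Proposition \ref{prop:ferm} with exponents $(-M,-N)$ and rank $M+N+m$. These three numbers have sum $m\le3$. Part (i) gives $K_{0,0}=0$, and part (ii) gives $\rk K_{M,N}=m$.
\end{proof}

Once the bound is exceeded, the single equation has non-Toda solutions arbitrarily close to every GBTH solution.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Let $\tau$ have type $(M,N,m)$ with $M+N+m\ge4$. There is $\eta\in\F_0$ such that, for all $\varepsilon\in\C$ outside a countable set, $\tau+\varepsilon\eta$ is regular and has $\rk K_{M,N}=m$ but $K_{0,0}\ne0$.
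\item[(ii)] Let $MN\ne0$, $m\ge0$ and $M+N+m\ge0$. Then tau functions of type $(M,N,m)$ exist. Condition {\rm(d)} implies {\rm(a)} if and only if $M+N+m\le3$. Condition {\rm(e)} implies {\rm(a)} if and only if $m\le3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $\tau=\tau_W$ and $W_1=W+\la W$. Then $\dim W_1/W=m$ and $\dim W_1/\la W=k+m\ge4$. So we can choose
\[
\la W\subset X'\subset X\subset W_1,\qquad\dim X'/\la W=\dim W_1/X=2.
\]
Put $A=X\cap W$ and $B=\la^{-1}X'$. Since $X+W=W_1$, we have $\dim W/A=2$ and $\dim X/A=m$. Also $\dim B/W=2$ and $\la B+A\subset X$.

Choose a basis $v_1,\dots,v_4$ of $B/A$ such that $\tau$ corresponds to $v_1\wedge v_2$ under Lemma \ref{lem:cliff}. Let $\eta$ correspond to $v_3\wedge v_4$. By \eqref{upper}, the kernel $K_{M,N}$ of $\tau+\varepsilon\eta$ has rank at most $m$. Some $m\times m$ minor of its coefficients is a polynomial in $\varepsilon$ that is nonzero at $\varepsilon=0$. So the rank is $m$ for all but finitely many $\varepsilon$. Regularity excludes at most one $\varepsilon$ for each $n$. For $\varepsilon\ne0$, the form $v_1\wedge v_2+\varepsilon v_3\wedge v_4$ has nonzero square. It is therefore not decomposable, and $K_{0,0}\ne0$.

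(ii) Put $c_i=i+1$ and
\[
f(x)=x^{-N}(x-1)^{M+N+m}\prod_{i=1}^m(x-c_i)^{-1}.
\]
This is a Laurent polynomial plus $\sum_i\gamma_i/(x-c_i)$, with all $\gamma_i\ne0$. Let $L_1=\La+\cdots$ be the $M$-th root of the expansion of $f(\La)$ at $\infty$. Let $L_2=b\La^{-1}+\cdots$ be an $N$-th root of its expansion at $0$. These operators have constant coefficients, so they solve \eqref{lax}. By (T2) they have a regular tau function. The difference of the two expansions is
\[
(L_1^M-L_2^N)_{n,n'}=\sum_{i=1}^m\gamma_ic_i^{\,n-n'-1},
\]
which has rank $m$. By Theorem \ref{thm:equiv}, this tau function has type $(M,N,m)$. By Proposition \ref{prop:ferm}(ii), it also has type $(-M,-N,M+N+m)$. The two ``only if'' statements follow by applying (i) to these two types. The ``if'' statements are in Theorem \ref{thm:equiv}.
\end{proof}

\begin{example}\label{ex:bad}
The obstruction is already visible in a simple solution that is not regular. Let $\tau_0=\tau_2=1$ and let all other $\tau_n$ vanish. Only nonnegative powers of $z$ occur under the residues in $K_{2,2}$, so $K_{2,2}=0$. However, $K_{0,0}(0,\bt;2,\bt')=t_1^{(1)}-t_1'^{(1)}\ne0$.
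\end{example}

\begin{remark}
The construction of $\eta$ works for any $s$. When all $k_a\ge1$, Theorem \ref{thm:sol} below provides solutions of every rank $m$. So in every such bosonization, \eqref{main} with independent families implies \eqref{KP} and \eqref{aux} exactly when $k+m\le3$. For $s=1$, one equation suffices for the AKNS and Yajima--Oikawa hierarchies, where $(k,m)=(1,1)$ and $(2,1)$. It does not suffice for the Melnikov hierarchy, where $(k,m)=(3,1)$.
\end{remark}

\section{From matrix series to all solutions}
In this section $s$ is arbitrary and all $k_a\ge1$. For the GBTH, $k=M+N$ and $\langle0|\tau\rangle=\tau_0(0)$.

Let $e_1,\dots,e_s$ be the standard basis of $\C^s$. We regard $H$ as a $k$-dimensional space over $\C((\la^{-1}))$. Arguments of $\psi^+$ are written as columns in the basis $z^je_a$, $0\le j<k_a$. Arguments of $\psi^-$ are written as rows in the basis $z^{k_a-1-j}e_a$. The pairing of a row $v$ with a column $w$ is then $\Res_\la vw$. In both pictures, $H_+$ consists of the polynomials in $\la$ and $H_-$ of the series $O(\la^{-1})$. Below, $\Res$ means $\Res_\la$, $[\,\cdot\,]_+$ is the polynomial part, and $\epsilon_1,\dots,\epsilon_k$ are the unit columns.

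A \emph{triple} consists of arbitrary formal matrix series
\[
P=I_k+O(\la^{-1}),\qquad U=O(\la^{-1}),\qquad V=O(\la^{-1})
\]
of sizes $k\times k$, $k\times m$ and $m\times k$. Let $U_i$ be the columns of $U$ and $V_i$ the rows of $V$. Put
\[
\alpha=(P\ \ U),\qquad\beta=\begin{pmatrix}P^{-1}(I_k-UV)\\V\end{pmatrix}.
\]
Since $\alpha\beta=I_k$, we can define
\begin{equation}\label{Z}
Z(\la,\mu)=\frac{\alpha(\la)\beta(\mu)-I_k}{\mu-\la}=\sum_{i,j\ge0}Z_{ij}\la^{-i-1}\mu^{-j-1}.
\end{equation}
For $p\in H_+$ put
\[
w_p=\alpha[\beta p]_+=p+\Res_\mu Z(\la,\mu)p(\mu)\in p+H_-.
\]
The second expression comes from expanding $(\mu-\la)^{-1}$ in powers of $\la/\mu$. The vectors $w_p$ form a complement $W(P,U,V)$ of $H_-$. By Appendix \ref{app}, its tau function is
\begin{equation}\label{tau}
\tau_{P,U,V}=\exp\Big(\sum_{i,j\ge0}\sum_{b,c=1}^k(Z_{ij})_{bc}\,\psi^+[\la^{-i-1}\epsilon_b]\,\psi^-[\la^{-j-1}\epsilon_c^T]\Big)|0\rangle.
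\end{equation}
Up to sign, the coefficient of each monomial in \eqref{tau} is a finite minor of the matrix $(Z_{ij})$. We shall use the identity
\begin{equation}\label{shift}
\la[\beta p]_+=[\beta\la p]_+-\Res(\beta p).
\end{equation}

\begin{lemma}\label{lem:rec}
Let $(P,U,V)$ be a triple and let $W\oplus H_-=H$. Then $W=W(P,U,V)$ if and only if the columns of $P$ lie in $W$ and
\begin{equation}\label{inv}
\la w+U\Res(Vw)\in W\qquad\text{for all }w\in W.
\end{equation}
\end{lemma}

\begin{proof}
In $W(P,U,V)$ we have $w_{\epsilon_b}=P\epsilon_b$ and $\Res(Vw_p)=\Res(Vp)$. Multiplying \eqref{shift} by $\alpha$ gives \eqref{inv}.

Conversely, let $W$ have the two properties, and let $\tilde w_p$ be its unique element in $p+H_-$. Then $\tilde w_{\epsilon_b}=P\epsilon_b$. The vector in \eqref{inv} with $w=\tilde w_p$ has polynomial part $\la p+\Res\tilde w_p$. Hence
\[
\tilde w_{\la p}=\la\tilde w_p-P\Res\tilde w_p+U\Res(Vp).
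\]
This recursion determines every $\tilde w_p$. So at most one $W$ has the two properties.
\end{proof}

\begin{theorem}\label{thm:sol}
The formulas
\[
\tau=\tau_{P,U,V},\qquad\tau_+^{(i)}=\psi^+[U_i]\tau,\qquad\tau_-^{(i)}=-\psi^-[V_i]\tau
\]
give a bijection from the triples $(P,U,V)$ onto the solutions of \eqref{KP}--\eqref{aux} with $\langle0|\tau\rangle=1$. The $\tau_+^{(i)}$ are independent exactly when the $U_i$ are independent over $\C$. The same holds for the $\tau_-^{(i)}$ and the $V_i$.
\end{theorem}

\begin{proof}
Let $W\oplus H_-=H$ and $\tau=\tau_W$. Let $\tau_\pm^{(i)}$ be given by the stated formulas for some $U_i,V_i\in H_-$. By \eqref{contract}, equation \eqref{main} is equivalent to
\[
\psi^+\Big[\la w_\phi+\sum_i(V_i,w_\phi)U_i\Big]\tau=0\qquad\text{for all }\phi\in\F^*.
\]
Since $A_\tau=B_\tau=W$, this is \eqref{inv}. So Lemma \ref{lem:rec} and \eqref{anti} show that every triple gives a solution.

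Conversely, take a solution with $\langle0|\tau\rangle=1$. By Lemma \ref{lem:gap}, $\tau=\tau_W$ with $W\oplus H_-=H$. Contract the first equation of \eqref{aux} with $1\otimes\langle0|$ and the second with $\langle0|\otimes1$. This gives $\tau_+^{(i)}=\psi^+[U_i]\tau$ and $\tau_-^{(i)}=-\psi^-[V_i]\tau$, where
\[
U_i=\big(\langle0|\psi^{-(a)}(z)|\tau_+^{(i)}\rangle\big)_a\in H_-,\qquad
V_i=-\big(\langle0|\psi^{+(a)}(z)|\tau_-^{(i)}\rangle\big)_a\in H_-.
\]
By Lemma \ref{lem:gap}, the maps $c\mapsto\psi^\pm[c]\tau$ are injective on $H_-$. So $U$ and $V$ are unique, and the claims about independence follow. There is a unique $P=I_k+O(\la^{-1})$ with columns in $W$. Now \eqref{main} gives \eqref{inv}, and Lemma \ref{lem:rec} gives $W=W(P,U,V)$.
\end{proof}

\begin{remark}
Let $M,N\ge1$. By (T2) and Theorem \ref{thm:equiv}, every formal solution of the Lax system \eqref{lax}--\eqref{con}, with invertible $b(n)$ and independent $q^{(i)}$, $r^{(i)}$, comes from a triple. The triples that occur are those with independent $U_i$, independent $V_i$ and regular $\tau_{P,U,V}$.
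\end{remark}

\begin{example}
Let $M=N=m=1$, $P=I_2$, $U=(a/\la,0)^T$ and $V=(0,b/\la)$, with $a,b\in\C$. The only nonzero entry of $Z$ is $ab\,\la^{-1}\mu^{-2}$, in position $(1,2)$. The nonzero components of the solution are
\[
\tau_0=1,\qquad\tau_1=-ab\,t_1^{(2)},\qquad\tau_{+,0}=a,\qquad\tau_{-,1}=-b,\qquad\tau_{-,2}=ab^2.
\]
In agreement with \eqref{main}, the residues give $K_{1,1}(0,\bt;1,\bt')=-ab$ and $K_{1,1}(0,\bt;2,\bt')=a^2b^2$.
\end{example}

We can now solve \eqref{main} without assuming any other equation.

\begin{theorem}\label{thm:all}
Let $\tau\in\F_0$ and $\langle0|\tau\rangle=1$. Then $\rk\Omega_\bk(\tau\otimes\tau)\le m$ if and only if
\[
\tau=\omega\,\tau_{P,U,V}
\]
for a triple $(P,U,V)$ and an operator $\omega$ of the following form. There are a space $E$ of constant columns and a space $E'$ of constant rows, both of length $k+m$, with $E'E=0$. The operator $\omega$ is a polynomial of charge $0$ and constant term $1$ in the anticommuting operators
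\[
\psi^+[\la^{-1}\alpha e]\quad(e\in E),\qquad\psi^-[\la^{-1}e'\beta]\quad(e'\in E').
\]
\end{theorem}

\begin{proof}
We begin with some linear algebra for a fixed triple. Put $W=W(P,U,V)$ and
\[
\PP=\{[\beta p]_+:p\in H_+\},\qquad\widehat\PP=\PP+\C^{k+m}\subset\C^{k+m}[\la].
\]
Then $W=\alpha\PP$. The first $k$ entries of $[\beta p]_+$ have the same leading term as $p$, and $[\beta p]_+=\binom p0$ for constant $p$. Together with \eqref{shift}, this gives
\begin{equation}\label{split}
\widehat\PP=\PP\oplus(0\oplus\C^m)=\la\PP\oplus\C^{k+m}.
\end{equation}
For $c\in\C^m$ write $\langle w_p,c\rangle=[\beta p]_++\binom0c$. Then $\alpha\langle w,c\rangle=w+Uc$. By \eqref{shift},
\begin{equation}\label{lift}
\la[\beta p]_+=\big\langle\la w_p+U\Res(Vp),\,-\Res(Vp)\big\rangle.
\end{equation}

Given subspaces $E\subset F\subset\C^{k+m}$, let $E'$ be the space of rows annihilating $F$, and put
\begin{equation}\label{AB}
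A=\{w_p:[\beta p]_+(0)\in F\},\qquad B=W+\la^{-1}\alpha E.
\end{equation}
Since $\la^{-1}e'\beta\in H_-$, we have $(\la^{-1}e'\beta,w_p)=e'[\beta p]_+(0)$. Hence $A^\perp=W^\perp+\la^{-1}E'\beta$. By Lemma \ref{lem:cliff}, $\F(A,B)$ is generated from $\tau_W$ by $\psi^+[B]$ and $\psi^-[A^\perp]$. The operators $\psi^+[W]$ and $\psi^-[W^\perp]$ can be moved to the right, where they kill $\tau_W$. So the vectors $\omega\tau_W$ of the theorem are exactly the $\tau\in\F(A,B)\cap\F_0$ with $\langle0|\tau\rangle=1$.

\emph{Sufficiency.} Given $E$ and $E'$, let $F\supset E$ be the common kernel of the rows in $E'$. Put $X=\la\PP\oplus F$. Then $A=\alpha(X\cap\PP)$ and $\la B\subset\alpha X$. By \eqref{split}, $X\cap\PP$ has codimension at most $m$ in $X$. Thus $\dim(\la B+A)/A\le m$, and \eqref{upper} applies.

\emph{Necessity.} Put $A=A_\tau$ and $B=B_\tau$. It suffices to bring this pair to the form \eqref{AB}. By Lemma \ref{lem:gap}, $A\cap H_-=0$ and $B+H_-=H$. So there is a complement $W$ of $H_-$ with $A\subset W\subset B$. By \eqref{rank}, there are $y_1,\dots,y_m\in H$ and a linear map $\rho=(\rho_1,\dots,\rho_m)^T:B\to\C^m$ such that
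\[
\la v+\sum_i\rho_i(v)y_i\in A\qquad(v\in B).
\]
Write $y_i=x_i+U_i$ with $x_i\in W$ and $U_i\in H_-$. Every linear functional on $W$ is the pairing with a row in $H_-$. So $\rho(w)=\Res(Vw)$ on $W$ for some $V=O(\la^{-1})$. Then \eqref{inv} holds, and Lemma \ref{lem:rec} gives $W=W(P,U,V)$ for a suitable $P$.

Define a subspace $X\subset\widehat\PP$ and a linear map $T:B\to X$ by
\[
X=\Big\{\Big\langle a+\sum_ic_ix_i,\ c\Big\rangle:a\in A,\ c\in\C^m\Big\},\qquad
Tv=\langle\la v+U\rho(v),\,-\rho(v)\rangle.
\]
We have $Tv\in X$ because $\la v+U\rho(v)\in A-\sum_i\rho_i(v)x_i$. Also $\alpha Tv=\la v$, and \eqref{lift} gives $TW=\la\PP$. Hence
\[
\la\PP\subset TB\subset X\subset\la\PP\oplus\C^{k+m}.
\]
So $TB=\la\PP\oplus E$ and $X=\la\PP\oplus F$ for some $E\subset F\subset\C^{k+m}$. Applying $\alpha$ gives $\la B=\la W+\alpha E$. Finally, $w_p\in A$ if and only if $\langle w_p,0\rangle\in X$, that is, if and only if $[\beta p]_+(0)\in F$. This is \eqref{AB}.
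\end{proof}

\begin{remark}
The condition $E'E=0$ gives $\dim E+\dim E'\le k+m$. A factor $\omega$ can violate \eqref{KP} only if both dimensions are at least $2$. This is the threshold $k+m=4$ again. Example \ref{ex:bad} is the case $\bk=(2,2)$, $m=0$, $P=I_4$, with $E$ the first component and $E'$ the second.
\end{remark}

\section{Conclusions and Discussions}
The equation $K_{M,N}=\sum_i\tau_+^{(i)}\tau_-^{(i)}$ confines $\tau$ to an exterior power of a space of dimension at most $M+N+m$. The rest of the GBTH says only that the resulting form is decomposable. This is automatic in dimension at most $3$ and can fail from dimension $4$ on. For the equation with opposite exponents, the dimension is at most $m$. In every case, the Toda identity can replace the $2m$ equations \eqref{aux}. Formula \eqref{tau} gives the general formal solution of the GBTH, which answers the question about solutions in \cite{LYWC} at the level of formal power series.

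Two questions remain. We have not studied which triples give convergent tau functions. It would also be useful to know which finite sets of Hirota equations can replace the Toda identity when $M+N+m\ge4$.

\appendix
\section{}\label{app}
We prove Lemma \ref{lem:cliff}, following the usual construction of tau functions \cite{Sato,KL}.

Let $A\in\Gr$. Order the monomials $z^ie_a$ first by $i$ and then by $a$. Let $J$ be the set of leading monomials of the nonzero elements of $A$. It differs from the monomial basis of $H_+$ by a finite set. The space $A$ is the graph of a linear map $Z$ from the span of $J$ to the space of series in the remaining monomials.

For a monomial $u=z^ie_a$ put $u^*=z^{-i-1}e_a$. Let $|J\rangle$ be the Fock monomial killed by $\psi^+[u]$ for $u\in J$ and by $\psi^-[u^*]$ for $u\notin J$. Its multiples are the only vectors of $\F$ with this property. Put
\[
Y=\sum_{u\in J}\psi^+[Zu]\,\psi^-[u^*].
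\]
Each term is a product of two creation operators relative to $|J\rangle$. So $e^Y$ is a well-defined invertible operator on $\F$, and it preserves charge. Conjugation by $e^Y$ sends $\psi^+[u]$ to $\psi^+[u+Zu]$ for $u\in J$. It sends the $\psi^-[u^*]$ with $u\notin J$ to a basis of $\psi^-[A^\perp]$. Hence $\F(A,A)=\C e^Y|J\rangle$. When $A\oplus H_-=H$ we have $|J\rangle=|0\rangle$, and this gives \eqref{tau}.

Now let $A\subset B$ in $\Gr$. The operators $\psi^+[B]$ and $\psi^-[A^\perp]$ preserve $\F(A,B)$. They act on it through $B/A$ and $A^\perp/B^\perp$, which are dual finite-dimensional spaces. So $\F(A,B)$ is a module over the Clifford algebra $\mathrm{End}\bigwedge(B/A)$. Any such module is $\bigwedge(B/A)$ tensored with the common kernel of the operators $\psi^-[A^\perp]$. Here that kernel is $\F(A,A)=\C\tau_A$. This proves the isomorphism and the irreducibility. Finally, if $W=A+\sum\C v_i$, then $\psi^+[v_1]\cdots\psi^+[v_d]\tau_A$ is killed by $\psi^+[W]$ and $\psi^-[W^\perp]$. It is therefore a multiple of $\tau_W$.

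\end{document}
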